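\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{result}{Result}

\newcommand{\cover}{\mathrm{cover}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\EX}{\mathbf{E}}
\newcommand{\sub}[1]{G\langle #1\rangle}

\title{Finding Triangles in Graphs that Exclude a Separable Pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Abboud, Safier, and Wallheimer conjectured that triangle detection in $H$-free
graphs has a truly subcubic combinatorial algorithm exactly when $H$ is
$3$-colorable and has at most one triangle. Their algorithms need a coloring of
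$H$ that can be dismantled one vertex at a time. We give a truly subcubic
algorithm whenever $H$ can be dismantled along arbitrary cuts whose edges use only
two colors. This settles the colored form of the conjecture, with hardness under
the usual Boolean matrix multiplication assumption, for all patterns of treewidth
two, all proper subdivisions, and all planar patterns of girth at least six. It
also settles the uncolored form for the Petersen graph. The conjecture for
general $H$ remains open.
\end{abstract}

\section{Introduction}\label{sec:intro}

Which forbidden subgraphs make triangles easy to find? In an arbitrary $n$-vertex
graph, every known way to detect a triangle in \emph{truly subcubic} time, meaning
$O(n^{3-\delta})$ for a constant $\delta>0$, is algebraic. Recent ``combinatorial''
algorithms, which avoid fast matrix multiplication, run in time
$n^3/2^{(\log n)^{\Omega(1)}}$~\cite{AFKLM24}, and the best of them takes time
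$n^3/2^{\Omega(\sqrt{\log n})}$~\cite{CLW26}. The \emph{BMM conjecture} asserts
that no combinatorial algorithm is truly subcubic. The name comes from an
equivalence with Boolean matrix multiplication~\cite{VW18}.

To understand what hard instances must contain, Abboud, Safier, and
Wallheimer~\cite{ASW26a} restricted the input to graphs with no subgraph
isomorphic to a fixed \emph{pattern} $H$. They proved that if $H$ is not
$3$-colorable, or has more than one triangle, then under the BMM conjecture
combinatorial algorithms still need $n^{3-o(1)}$ time. Their \emph{dichotomy
hypothesis} is a positive answer to the following question.
\begin{itemize}
\item[] \emph{Does triangle detection in $H$-free graphs have a truly subcubic
combinatorial algorithm for every $3$-colorable $H$ with at most one triangle?}
\end{itemize}
There is also a colored form, in which the pattern and the input come with proper
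$3$-colorings and only color-preserving copies are forbidden. Taken over all
patterns, the two forms are equivalent~\cite{ASW26b}. For a single pattern the
colored form asks for more, since an algorithm for any one coloring of $H$ gives an
algorithm for the uncolored $H$.

\subsubsection*{Separable Patterns}

Throughout, a \emph{colored graph} is a graph with a proper coloring by
$\mathbb{Z}_3=\{0,1,2\}$. A colored pattern is \emph{degenerate} if repeatedly
deleting a vertex whose neighbors all have one color leaves nothing, or leaves a
triangle. The question above has a positive answer for patterns with a degenerate
coloring, and for a variant in which the triangle is attached along one
edge~\cite{ASW26a}. The saving in the exponent for degenerate $k$-vertex patterns
has since been improved to $\Omega(1/k)$~\cite{AASW26}. We replace the deletion of
a single vertex by a much more general operation.

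\begin{definition}[Two-Colored Cut]
A \emph{two-colored cut} of a colored graph $H$ is a partition of its vertices into
two nonempty sets such that, for some pair of colors, every edge between the sets
joins those two colors. The subgraphs induced by the two sets are the \emph{sides}
of the cut.
\end{definition}

Each side may use all three colors, and the cut may contain any number of edges.

\begin{definition}[Separable Pattern]\label{def:sep}
A colored graph $H$ with at most one triangle is \emph{separable} if one of the
following holds.
\begin{itemize}
\item[\textup{(S1)}] $H$ is a single vertex.
\item[\textup{(S2)}] $H$ has a two-colored cut with separable sides.
\item[\textup{(S3)}] $H$ has a triangle containing a vertex $z$ of degree two, and
$H-z$ is separable.
\end{itemize}
\end{definition}

An edge is separable by (S2), and so a triangle is separable by (S3). Deleting a
vertex whose neighbors have one color is the case of (S2) in which one side is a
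single vertex. Rule (S3) is the attached triangle of~\cite{ASW26a}. Thus both of
the earlier classes consist of separable patterns.

\subsubsection*{Our Results: A Subcubic Algorithm}

Our main result is that excluding any separable pattern is enough, even if we want
all of the triangles and not just one.

\begin{result}[Main Theorem]\label{res:main}
For every separable pattern $H$ there is a $\delta>0$ and a randomized
combinatorial algorithm that lists all triangles of an $n$-vertex colored $H$-free
graph in expected time $O(n^{3-\delta})$.
\end{result}

This is proved as Theorem~\ref{thm:main}. For several natural families of graphs,
\emph{every} coloring is separable, and we get a complete classification.

\begin{result}[Dichotomies]\label{res:classes}
Let $H$ be a colored pattern whose underlying graph
\begin{itemize}
\item has treewidth at most two, or
\item has no two adjacent vertices of degree at least three, or
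\item is planar and has girth at least six.
\end{itemize}
If $H$ has at most one triangle, then triangle detection in colored $H$-free graphs
has a truly subcubic combinatorial algorithm. Otherwise, under the BMM conjecture,
it has none.
\end{result}

The second family contains every proper subdivision, that is, every graph obtained
by subdividing each edge of an arbitrary graph at least once. Cycles colored
$0,1,2,0,1,2,\ldots$ of length $6,9,12,\ldots$ belong to all three families and are
not degenerate.

The gain is not confined to the colored setting.

\begin{result}[The Petersen Graph]\label{res:petersen}
The Petersen graph has no degenerate coloring. Nevertheless, the triangles of a
Petersen-free graph can be listed combinatorially in truly subcubic expected time,
with high probability.
\end{result}

\paragraph{Graphs with Few Copies.}
The second open question of~\cite{ASW26a} asks for which $k$-vertex patterns it is
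enough that the input has at most $n^{k-\gamma}$ copies of $H$, for a constant
$\gamma>0$. In \S\ref{sec:few} we show that this holds for every triangle-free
pattern with a separable coloring.

\subsection{Discussion}

\paragraph{What Is Not Proved.}
We do not prove the whole dichotomy hypothesis. In particular, the nine-vertex
pattern with one triangle that is singled out in~\cite{ASW26a} has no separable
coloring (see \S\ref{sec:guide}). Also, our $\delta$ is exponentially small in the
size of $H$, so for degenerate patterns the algorithm of~\cite{AASW26} remains
faster.

\paragraph{Removal Lemmas vs.\ Algorithms.}
Our algorithm finds a small set of edges that meets every triangle. The
\emph{existence} of such a set in graphs with few copies of $H$ is the subject of
asymmetric removal lemmas. Gishboliner, Shapira, and Wigderson~\cite{GSW23} call
$H$ \emph{abundant} when this lemma holds with polynomial bounds. Gir\~ao, Hurley,
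Illingworth, and Michel~\cite{GHIM23} build large families of abundant graphs with
splitting and joining operations that are close relatives of (S2). We claim no
novelty for the existence statement. It does not by itself give an algorithm: the
hardest inputs for detection have at most one triangle, so a single edge meets all
triangles, and the whole difficulty is to locate it.

\paragraph{The Six-Cycle.}
The cyclically colored six-cycle is presented in~\cite{ASW26b} as a basic case that
the degenerate framework cannot handle. Detection for this one pattern also follows
from known work. Direct each edge from color $i$ to color $i+1$. The directed girth
of the input is then either $3$ or at least $9$, and the truly subcubic
$2$-approximation of Dalirrooyfard and Vassilevska Williams~\cite{DV20} tells the
two cases apart. This argument already breaks down for the nine-cycle.

\section{The idea of the algorithm}\label{sec:idea}

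Checking whether one edge lies in a triangle takes $O(n)$ time. It therefore
suffices to find a \emph{triangle cover}, a set of edges that meets every triangle,
of size $n^{2-\delta}$. We construct one by recursion on the pattern.

Suppose $H$ has a cut with sides $P$ and $Q$ whose edges join colors $1$ and $2$.
Every triangle of the input has exactly one edge between these colors, so we try to
account for almost all such edges. Given a set $S$ of vertices, consider the part of
the input that is completely joined to $S$ across colors $1$ and $2$, keeping color
$0$ unrestricted. Call it the \emph{subgraph of $S$}.

If $S$ is a copy of $P$, then its subgraph has no copy of $Q$, and recursion on $Q$
covers the triangles there cheaply. This is the natural extension of the embedding
approach of~\cite{ASW26a}, and it is in the spirit of dependent random
choice~\cite{FS11}. A few random copies of $P$ take care of every edge that belongs
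to the subgraphs of many copies. We call these edges \emph{rich}.

The trouble is that most edges may fail to be rich. When $P$ is a single vertex, an
edge that is not rich typically has an endpoint of low degree, and such edges are
few. For larger $P$ there is no such bound. We get around this with symmetry. An
edge $e$ lies in the subgraph of $S$ exactly when $S$ lies in the subgraph of $e$.
So if $e$ is not rich, then its \emph{own} subgraph has few copies of $P$, and
recursion on $P$ covers the triangles there cheaply. This says nothing about $e$
itself, but it takes care of every edge opposite to $e$ on a four-cycle between
colors $1$ and $2$. Any large set of edges spans many four-cycles. Hence a few random
edges that are not rich take care of almost all the others.

The subgraphs we recurse on can overlap heavily. This is harmless, because we can
ask each recursive call for a cover that is smaller by any fixed polynomial factor
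in the accuracy parameter. The algorithm never needs to know which edges are rich.
It tries both kinds of subgraph and discards any call that returns too many edges.

\section{Computing small triangle covers}\label{sec:cover}

We state the inductive guarantee in \S\ref{sec:prelim}. The main step, a two-colored
cut, is in \S\ref{sec:cut}, and the attached triangle is in \S\ref{sec:ear}. We
deduce Result~\ref{res:main} in \S\ref{sec:list}.

\subsection{Preliminaries}\label{sec:prelim}

The pattern is fixed, and constants in $O(\cdot)$ may depend on it. The number $n$
stays the same throughout the recursion. Every input graph $G$ is a colored graph
whose vertex set is a \emph{subset} of $[n]$, and it is given by an adjacency matrix.
We write $\col(v)$ for the color of $v$.

A \emph{copy} of a colored pattern $H$ in $G$ is an injective map $V(H)\to V(G)$ that
preserves colors and sends edges to edges. Let $N_H(G)$ be the number of copies; $G$
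is \emph{$H$-free} if $N_H(G)=0$. For a pattern $H$ with $k$ vertices, put
\[ c(H)=33^{k-1}. \]
Note that $k\le c(H)$. We will often use the inequality $(1-x)^s\le 1/(sx)$, valid
for $0<x\le1$ and $s\ge1$.

\begin{definition}
Let $H$ have $k$ vertices. If $H$ is triangle-free, then $G$ is
\emph{$(H,D)$-scarce} if $N_H(G)\le D^{-c(H)}n^k$. If $H$ has a triangle, then $G$
is \emph{$(H,D)$-scarce} if it is $H$-free.
\end{definition}

\begin{theorem}\label{thm:cover}
For every separable $H$ there is a randomized procedure $\cover_H$ with the following
properties. Given a colored graph $G$ and an integer $D\ge4$ with $D^{c(H)}\le n$, it
runs in time $O(D^{c(H)}n^2)$ and outputs a set $F\subseteq E(G)$.
\begin{itemize}
\item[\textup{(a)}] If $H$ is triangle-free, or if $G$ is $H$-free, then $F$ is always
a triangle cover of $G$.
\item[\textup{(b)}] If $G$ is $(H,D)$-scarce, then $\EX|F|\le n^2/D$.
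\end{itemize}
\end{theorem}

The proof is by induction on the number of vertices of $H$, with one case for each
rule of Definition~\ref{def:sep}. If $H$ is a single vertex, output all edges that
have an endpoint of its color. Every triangle has a vertex of each color, which gives
(a). If $G$ is $(H,D)$-scarce, then at most $n/D$ vertices have that color, which
gives (b).

\subsection{Splitting along a two-colored cut}\label{sec:cut}

Suppose $H$ has a two-colored cut with separable sides $P$ and $Q$. Rename the colors
so that the cut edges join colors $1$ and $2$. A triangle with vertices on both sides
would contribute two cut edges with different pairs of colors. So the triangle of
$H$, if there is one, lies within a side, and we call that side $Q$. Thus $P$ is
triangle-free, and $Q$ has a triangle exactly when $H$ does. Let $p$ and $q$ be the
numbers of vertices of $P$ and $Q$, and set
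\[ a=c(P),\qquad b=c(Q),\qquad\text{so that}\qquad c(H)=33ab. \]

Let $E_{12}$ be the set of edges of $G$ between colors $1$ and $2$. We treat an edge
as a set of two vertices, and use a copy of $P$ and its image interchangeably when
only the set matters.

Two sets $S,S'\subseteq V(G)$ are \emph{compatible} if they are disjoint and every
vertex of color $1$ in either set is adjacent to every vertex of color $2$ in the
other. This relation is symmetric. Let $\sub{S}$ be the subgraph induced by the
vertices $v$ such that $\{v\}$ is compatible with $S$. Then $S'$ is contained in
$\sub{S}$ if and only if $S$ and $S'$ are compatible.

A copy $\varphi$ of $P$ in $G$ and a copy of $Q$ in $\sub{\varphi}$ together form a
copy of $H$. Hence
\begin{equation}\label{eq:join}
\sum_{\varphi} N_Q(\sub{\varphi})\le N_H(G),
\end{equation}
where the sum is over the copies of $P$ in $G$.

\textbf{The splitting procedure:} Run the following trials independently.
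\begin{itemize}
\item \emph{Edge trials.} Repeat $D^{9}$ times. Pick $(v,u)\in[n]^2$ uniformly. If
$e=vu$ is an edge of $G$ with $\col(v)=1$ and $\col(u)=2$, compute
$\cover_P(\sub{e},D^{12})$. Accept the trial if the result has at most $2n^2/D^{12}$
edges.
\item \emph{Copy trials.} Repeat $D^{15a}$ times. Pick a map $\varphi:V(P)\to[n]$
uniformly. If it is a copy of $P$ in $G$, compute $\cover_Q(\sub{\varphi},D^{18a})$.
Accept the trial if the result has at most $2n^2/D^{18a}$ edges.
\end{itemize}
An edge of $E_{12}$ is \emph{missed} if it lies in the subgraph $\sub{e}$ or
$\sub{\varphi}$ of no accepted trial. The output $F$ consists of the results of the
accepted trials, all edges that meet the image of $\varphi$ in an accepted copy trial,
and all missed edges.

The recursive calls are legal, since $D^{12a}$ and $D^{18ab}$ are at most
$D^{33ab}\le n$. Each trial takes $O(n^2)$ time outside its recursive call. The total
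time is therefore
\[ O\big(D^{9+12a}n^2+D^{15a+18ab}n^2\big)=O\big(D^{33ab}n^2\big). \]

\begin{claim}\label{clm:correct}
The splitting procedure satisfies Theorem~\ref{thm:cover}(a).
\end{claim}

\begin{proof}
Every recursive call returns a triangle cover of its input. For edge trials this holds
because $P$ is triangle-free. For copy trials, either $Q$ is triangle-free, or $G$ is
$H$-free and then $\sub{\varphi}$ is $Q$-free by~\eqref{eq:join}.

Consider a triangle of $G$. It consists of an edge $e\in E_{12}$ and a vertex $w$ of
color $0$. If $e$ is missed, then $e\in F$. Otherwise $e$ lies in $\sub{S}$ for the
set $S$ of some accepted trial. If $w\notin S$, then the whole triangle lies in
$\sub{S}$, and the result of that trial meets it. If $w\in S$, then the trial is a
copy trial, and every edge at $w$ is in $F$.
\end{proof}

For the rest of the subsection, assume that $G$ is $(H,D)$-scarce. We must show that
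few edges are missed. Call $e\in E_{12}$ \emph{poor} if $\sub{e}$ is
$(P,D^{12})$-scarce, and \emph{rich} otherwise. Thus a rich edge is compatible with
more than $D^{-12a}n^p$ copies of $P$.

\begin{claim}\label{clm:rich}
The expected number of missed rich edges is at most $4n^2/D^3$.
\end{claim}

\begin{proof}
Call a copy $\varphi$ of $P$ \emph{good} if $\sub{\varphi}$ is $(Q,D^{18a})$-scarce.
If $H$ has a triangle, then $G$ is $H$-free, and every copy is good
by~\eqref{eq:join}. If $H$ is triangle-free, then by~\eqref{eq:join} the number of
copies that are not good is at most
\[ \frac{D^{-33ab}n^{p+q}}{D^{-18ab}n^{q}}=D^{-15ab}n^p\le\tfrac12D^{-12a}n^p. \]
In both cases a rich edge $e$ is compatible with at least $\frac12D^{-12a}n^p$ good
copies. A trial that picks a good copy is accepted with probability at least $1/2$, by
induction and Markov's inequality. So each copy trial, with probability at least
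$D^{-12a}/4$, is accepted and has $e$ in its subgraph. The probability that $e$ is
missed is at most
\[ \big(1-D^{-12a}/4\big)^{D^{15a}}\le 4D^{-3a}\le 4D^{-3}. \qedhere \]
\end{proof}

Call a poor edge \emph{lonely} if it is compatible with fewer than $D^{-6}n^2$ poor
edges.

\begin{claim}\label{clm:lonely}
There are at most $n^2/D^2$ lonely edges.
\end{claim}

\begin{proof}
Let $L$ be the bipartite graph of lonely edges, with $\ell>0$ edges. Its parts are the
color classes $V_1$ and $V_2$, and $|V_1||V_2|\le n^2/4$. Let $X$ be the number of
tuples $(v,v',u,u')\in V_1^2\times V_2^2$, repetitions allowed, for which $vu$, $vu'$,
$v'u$, and $v'u'$ are all in $L$. Two applications of the Cauchy--Schwarz inequality
give
\[
X=\sum_{v,v'\in V_1}|N_L(v)\cap N_L(v')|^2
\ge\frac{1}{|V_1|^2}\Big(\sum_{u\in V_2}\deg_L(u)^2\Big)^2
\ge\frac{\ell^4}{|V_1|^2|V_2|^2}\ge\frac{16\,\ell^4}{n^4}.
\]
In every such tuple the edges $vu$ and $v'u'$ either share a vertex or are compatible.
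For a fixed $vu$, the first alternative allows at most $n\le D^{-6}n^2$ choices of
$v'u'$. The second allows fewer than $D^{-6}n^2$, because $vu$ is lonely and $v'u'$ is
poor. Hence $X\le 2D^{-6}n^2\ell$, and so $\ell^3\le D^{-6}n^6/8$.
\end{proof}

\begin{claim}\label{clm:poor}
The expected number of missed poor edges is at most $n^2/D^2+2n^2/D^3$.
\end{claim}

\begin{proof}
Let $e$ be poor and not lonely. With probability at least $D^{-6}$, an edge trial
picks a poor edge $e'$ compatible with $e$. Then $e$ lies in $\sub{e'}$. Since
$\sub{e'}$ is $(P,D^{12})$-scarce, the trial is accepted with probability at least
$1/2$, again by induction and Markov's inequality. So $e$ is missed with probability
at most $(1-D^{-6}/2)^{D^9}\le2D^{-3}$. Claim~\ref{clm:lonely} bounds the remaining
poor edges.
\end{proof}

It remains to add up. The results of the accepted trials contain at most
\[ D^9\cdot\frac{2n^2}{D^{12}}+D^{15a}\cdot\frac{2n^2}{D^{18a}}\le\frac{4n^2}{D^3} \]
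edges in all. Since $p\le a\le D^a$ and $n\ge D^{33a}$, at most
$pD^{15a}n\le n^2/D^3$ edges meet a sampled copy. With Claims~\ref{clm:rich}
and~\ref{clm:poor}, this gives
\[ \EX|F|\le\frac{n^2}{D^2}+\frac{11\,n^2}{D^3}\le\frac{n^2}{D}, \]
where the last step uses $D\ge4$. This proves (b) and completes case (S2).

\subsection{Detaching the triangle}\label{sec:ear}

Suppose $H$ has $k$ vertices and a triangle $xyz$, where $z$ has degree two and
$H'=H-z$ is separable. Then $H'$ is triangle-free. Let $a=c(H')$, so that $c(H)=33a$.
An edge that plays the role of $xy$ in a copy of $H'$ can be in a triangle only with a
vertex of that copy. We delete such edges until few copies of $H'$ remain.

\textbf{The detaching procedure:} Pick $s=D^{2a+2}$ independent uniform maps
$\psi:V(H')\setminus\{x,y\}\to[n]$, and let $U$ be the union of their images. Call an
edge $vu$ \emph{refuted} if some sampled $\psi$, extended by $x\mapsto v$ and
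$y\mapsto u$, is a copy of $H'$ in $G$. Obtain $G'$ from $G$ by deleting the refuted
edges and the vertices in $U$. Output $\cover_{H'}(G',D^2)$ together with all edges of
$G$ that meet $U$.

The recursive call is legal, and the time is $O(sn^2+D^{2a}n^2)=O(D^{33a}n^2)$. Since
$H$ has a triangle, both (a) and (b) concern only $H$-free graphs $G$.

For (a), consider a triangle that avoids $U$. If one of its edges were refuted, its
third vertex would extend the corresponding copy of $H'$ to a copy of $H$. So the
triangle lies in $G'$, and the recursive call covers it.

For (b), consider an edge $e$ of $G$ between the colors of $x$ and $y$. Let
$\rho_en^{k-3}$ be the number of copies of $H'$ in $G$ that send $xy$ to $e$. The edge
is not refuted with probability $(1-\rho_e)^s$. Therefore
\[ \EX\,N_{H'}(G')\le\sum_e\rho_e(1-\rho_e)^s\,n^{k-3}\le\frac{n^{k-1}}{s}. \]
By Markov's inequality, $G'$ is $(H',D^2)$-scarce except with probability at most
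$D^{2a}/s=D^{-2}$. So the expected size of the recursive output is at most $2n^2/D^2$.
Since $k\le a+1\le D^a$ and $n\ge D^{33a}$, at most $ksn\le n^2/D^2$ edges meet $U$.
Hence $\EX|F|\le3n^2/D^2\le n^2/D$. This completes the proof of
Theorem~\ref{thm:cover}.

\subsection{From covers to triangles}\label{sec:list}

Result~\ref{res:main} now follows by balancing the cost of finding the cover against
the cost of checking it.

\begin{theorem}\label{thm:main}
Let $H$ be a separable pattern with $k$ vertices, and let $\delta=1/(33^{k-1}+1)$.
All triangles of an $n$-vertex colored $H$-free graph can be listed, with zero error,
in expected time $O(n^{3-\delta})$.
\end{theorem}

\begin{proof}
Let $D=\lfloor n^{\delta}\rfloor$. If $D<4$, then $n$ is bounded and we use brute
force. Otherwise compute $F=\cover_H(G,D)$, in time
$O(D^{c(H)}n^2)=O(n^{3-\delta})$. Test each edge of $F$ against each vertex. By
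Theorem~\ref{thm:cover}, this finds every triangle and takes expected time
$O(n^3/D)=O(n^{3-\delta})$.
\end{proof}

As in~\cite{ASW26a}, color-coding~\cite{AYZ95} passes from colored to uncolored
inputs.

\begin{corollary}\label{cor:uncolored}
Suppose an uncolored graph $H$ has a separable coloring, and let $\delta$ be as above.
All triangles of an $n$-vertex graph with no subgraph isomorphic to $H$ can be listed,
with probability at least $1-1/n$, in expected time $O(n^{3-\delta}\log n)$.
\end{corollary}

\begin{proof}
Color the vertices independently and uniformly, and delete the edges whose ends have
the same color. The result has no colored copy of $H$, so Theorem~\ref{thm:main}
applies. Each triangle survives with probability $2/9$. After $O(\log n)$ independent
repetitions, every triangle has been listed with probability at least $1-1/n$.
\end{proof}

\section{Separable patterns: a field guide}\label{sec:guide}

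This section proves Results~\ref{res:classes} and~\ref{res:petersen}, and ends with a
pattern that is not separable. We begin by turning the existence of a two-colored cut
into a question about connectivity.

For a colored graph $J$ and a color $i$, let $J_i$ be the spanning subgraph formed by
the edges that have an endpoint of color $i$. A cut uses only the other two colors
exactly when it contains no edge of $J_i$. Call $J$ \emph{rigid} if it has at least
two vertices and $J_0$, $J_1$, $J_2$ are all connected. A colored graph on two or more
vertices thus has a two-colored cut if and only if it is not rigid. Since a triangle
is separable, induction on the number of vertices gives the following test.

\begin{lemma}\label{lem:test}
If $H$ has at most one triangle, and every rigid induced subgraph of $H$ is a triangle,
then $H$ is separable.
\end{lemma}

\subsection{Three families}

\begin{lemma}\label{lem:sparse}
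A rigid graph with $v$ vertices has at least $\frac32(v-1)$ edges. In particular, no
coloring of a planar graph of girth at least six is rigid.
\end{lemma}

\begin{proof}
Each $J_i$ has at least $v-1$ edges, and each edge belongs to exactly two of the $J_i$.
On the other hand, a forest has at most $v-1$ edges. By Euler's formula, any other
planar graph of girth at least six has at most $\frac32(v-2)$ edges.
\end{proof}

Graphs of treewidth two can have almost $2v$ edges, so they need a different argument.

\begin{lemma}\label{lem:tw}
If $J$ is rigid, has treewidth at most two, and has at most one triangle, then $J$ is a
triangle.
\end{lemma}

\begin{proof}
Let $T$ be the vertex set of the triangle of $J$ if there is one, and an arbitrary
single vertex otherwise. Suppose for contradiction that $V(J)\neq T$. We eliminate the
vertices outside $T$ one at a time.

We maintain a simple graph $M$ of treewidth at most two, with
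$T\subseteq V(M)\subseteq V(J)$, in which $T$ is a clique. Each edge $xy$ of $M$
carries a subgraph of $J$, its \emph{link}, that contains $x$ and $y$ and no other
vertex of $M$. The links partition $E(J)$, and each vertex outside $M$ lies in exactly
one link. Let $C_{xy}$ be the set of colors $i$ such that the link of $xy$ contains an
$x$--$y$ path of $J_i$. We maintain the following invariant.
\begin{itemize}
\item[$(*)$] If $\col(x)=\col(y)$, then $C_{xy}$ is empty. Otherwise, if $C_{xy}$
contains $\col(x)$ or $\col(y)$, then $xy\in E(J)$, and if it contains the third color,
then $x$ and $y$ have a common neighbor in $J$.
\end{itemize}
Initially $M=J$, each link is a single edge, and $(*)$ holds.

Suppose $V(M)\ne T$. Some vertex $m\notin T$ has degree at most two in $M$. Indeed, $M$
is a spanning subgraph of a chordal graph with no clique on four vertices. By Dirac's
theorem~\cite{Dir61}, a chordal graph is complete or has two nonadjacent vertices whose
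neighborhoods are cliques. In the second case, one of those two is outside the clique
$T$.

The vertex $m$ is in no triangle of $J$. So by $(*)$, for each neighbor $x$ of $m$ in
$M$, the set $C_{mx}$ is either contained in $\{\col(m),\col(x)\}$ or consists of the
third color alone. Each $J_i$ contains a path from $m$ to $T$, and this path stays in
one link until it first reaches another vertex of $M$. So the sets $C_{mx}$ together
contain all three colors. It follows that $m$ has exactly two neighbors $x,y$ in $M$,
that $C_{mx}$ and $C_{my}$ are nonempty, and hence that neither $x$ nor $y$ has the
color of $m$.

Say $\col(m)\in C_{mx}$. Then $mx\in E(J)$ and $C_{mx}\subseteq\{\col(m),\col(x)\}$.
The remaining color $t$ must be in $C_{my}$. There are two cases.
\begin{itemize}
\item If $\col(y)=\col(x)$, then $C_{my}=\{t\}$, and $C_{mx}\cap C_{my}$ is empty.
\item If $\col(y)=t$, then $my\in E(J)$ and $C_{my}\subseteq\{\col(m),t\}$. So
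$C_{mx}\cap C_{my}\subseteq\{\col(m)\}$, and $m$ is a common neighbor of $x$ and $y$
in $J$.
\end{itemize}
Delete $m$ from $M$ and add the edge $xy$ if it is absent. The new graph is a minor of
the old one, so its treewidth is still at most two. The new link of $xy$ is the union
of the links of $mx$ and $my$ with the old link of $xy$, if there was one. This adds
exactly the colors in $C_{mx}\cap C_{my}$ to $C_{xy}$. In both cases $(*)$ is preserved.

In the last elimination, $x$ and $y$ are distinct vertices of $T$. So $T$ is a triangle
and $\col(x)\ne\col(y)$. The second case applies, and $mxy$ is a second triangle of
$J$, a contradiction. Hence $V(J)=T$. A rigid graph has at least two vertices, so $J$
is a triangle.
\end{proof}

\begin{lemma}\label{lem:subdiv}
If $J$ is rigid, has no two adjacent vertices of degree at least three, and has at most
one triangle, then $J$ is a triangle.
\end{lemma}

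\begin{proof}
Every vertex of a rigid graph has neighbors of both other colors, since otherwise it is
isolated in some $J_i$. Suppose a vertex $m$ of degree at least three is in no triangle.
Each neighbor of $m$ has degree two, and its other neighbor does not have the color of
$m$. So $m$ and its neighbors form a component of $J_{\col(m)}$, and hence are all the
vertices of $J$. The second edge at any neighbor of $m$ then forms a triangle with $m$,
a contradiction.

Thus every vertex of degree at least three is on the triangle, and there is at most one
such vertex. As $J$ is connected, it is a cycle, or it becomes a union of paths when
that vertex is deleted. Either way its treewidth is at most two, and
Lemma~\ref{lem:tw} applies.
\end{proof}

\begin{proof}[Proof of Result~\ref{res:classes}]
Each of the three families is closed under taking subgraphs. If $H$ has at most one
triangle, it is separable by Lemmas~\ref{lem:test}--\ref{lem:subdiv}, and
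Theorem~\ref{thm:main} gives the algorithm. Suppose $H$ has more than one triangle. By
the random coloring in Corollary~\ref{cor:uncolored}, a truly subcubic algorithm for
the colored $H$ would give one for its underlying graph. Under the BMM conjecture, this
is ruled out by the lower bound of~\cite{ASW26a} quoted in \S\ref{sec:intro}.
\end{proof}

\subsection{The Petersen graph}

Write the Petersen graph as a six-cycle $x_0x_1\cdots x_5$, three vertices
$y_0,y_1,y_2$ with $y_j$ adjacent to $x_j$ and $x_{j+3}$, and a vertex $z$ adjacent to
$y_0,y_1,y_2$. Indices of $x$ are taken modulo $6$, and indices of $y$ modulo $3$.
Result~\ref{res:petersen} follows from Corollary~\ref{cor:uncolored} and the next two
claims.

\begin{claim}
The Petersen graph has a separable coloring.
\end{claim}

\begin{proof}
Give $x_i$ the color $i\bmod 3$, and give $y_0,y_1,y_2,z$ the colors $1,0,1,2$. This
coloring is proper. The neighbors $x_2,x_5,z$ of $y_2$ all have color $2$, so a
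two-colored cut splits off $y_2$. What remains is the path $y_0zy_1$ and the six-cycle.
They are joined by the edges $y_0x_0$, $y_0x_3$, $y_1x_1$, and $y_1x_4$, each of which
has colors $0$ and $1$. The path and the cycle are separable by Lemmas~\ref{lem:test}
and~\ref{lem:sparse}.
\end{proof}

\begin{claim}
The Petersen graph has no degenerate coloring.
\end{claim}

\begin{proof}
Fix a proper coloring, and direct each edge from color $i$ to color $i+1$. A vertex on
a directed cycle has neighbors of two colors on that cycle, so no vertex of the cycle
can be the first of them to be deleted. It therefore suffices to find a directed
six-cycle.

Let $s_i=1$ if $x_i\to x_{i+1}$, and $s_i=-1$ otherwise. The sum of the six signs is
even and divisible by $3$. If it is $\pm6$, then $x_0\cdots x_5$ is a directed cycle.
Otherwise it is $0$. Let $\sigma_j=s_j+s_{j+1}+s_{j+2}$, so that
$\sigma_j\equiv\col(x_{j+3})-\col(x_j)\pmod 3$. The numbers $\sigma_j$ are odd, and
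they satisfy $\sigma_{j+3}=-\sigma_j$ and $\sigma_{j+1}-\sigma_j=s_{j+3}-s_j$. Choose
$j$ with $\sigma_j>0>\sigma_{j+1}$. Then $\sigma_j=1$, $\sigma_{j+1}=-1$, $s_j=1$, and
$s_{j+3}=-1$. The colors of $y_j$ and $y_{j+1}$ are now forced, and
\[ x_j\to x_{j+1}\to y_{j+1}\to x_{j+4}\to x_{j+3}\to y_j\to x_j \]
is a directed cycle.
\end{proof}

\subsection{A pattern that is not separable}

Delete $z$ from the Petersen graph and make $y_0y_1y_2$ a triangle. This is the
nine-vertex pattern of~\cite{ASW26a}. Up to renaming colors, $y_j$ has color $j$. Then
$\col(x_i)\in\{i+1,i+2\}$, and $\col(x_i)=i+2$ forces $\col(x_{i+1})=(i+1)+2$. So the
six-cycle is colored cyclically. For each color $i$, the edges of the cycle that touch
color $i$ form two paths covering the cycle. The middle vertex of each path has color
$i$ and is adjacent to the triangle, which is itself connected by edges touching color
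$i$. Hence every coloring is rigid, and (S2) does not apply. No vertex has degree two,
so (S3) does not apply either.

\section{Tolerating a few copies}\label{sec:few}

Our recursion already has to cope with subgraphs that contain some copies of the
pattern. As a result, for triangle-free patterns the promise on the input can be
weakened at no extra cost.

\begin{theorem}\label{thm:few}
Let $H$ be a triangle-free separable pattern with $k$ vertices, let
$\delta=1/(33^{k-1}+1)$, and fix $0<\gamma\le1$. There is a randomized combinatorial
algorithm that lists all triangles of every $n$-vertex colored graph $G$, with zero
error. If $N_H(G)\le n^{k-\gamma}$, its expected running time is
$O(n^{3-\gamma\delta})$.
\end{theorem}

\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} with $D=\lfloor n^{\gamma\delta}\rfloor$.
Since $H$ is triangle-free, Theorem~\ref{thm:cover}(a) shows that the output is correct
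for every $G$. We have $D^{c(H)}\le n^{\gamma(1-\delta)}$, so the cover is found in time
$O(n^{3-\delta})$. The same inequality shows that $G$ is $(H,D)$-scarce whenever
$N_H(G)\le n^{k-\gamma}$. In that case, checking the cover takes expected time
$O(n^3/D)=O(n^{3-\gamma\delta})$.
\end{proof}

Coloring vertices and deleting edges creates no new copies of a pattern. So the argument
of Corollary~\ref{cor:uncolored} extends Theorem~\ref{thm:few} to uncolored graphs, with
high probability and an extra factor of $O(\log n)$ in the time. For example, inputs that
require $n^{3-o(1)}$ time for all combinatorial algorithms must contain $n^{10-o(1)}$
copies of the Petersen graph.

\section{Conclusions}

A cut of the forbidden pattern that uses only two colors is no obstacle to fast triangle
detection, however large its two sides are. This takes the known cases of the dichotomy
hypothesis past degenerate colorings, and it completes the colored classification for
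treewidth two, for proper subdivisions, and for planar patterns of girth at least six.

Several questions remain.
\begin{enumerate}
\item Is the nine-vertex pattern of \S\ref{sec:guide} easy? More generally, what can be
done for rigid patterns?
\item Does every graph of maximum degree three with at most one triangle have a separable
coloring? By Lemma~\ref{lem:sparse}, a rigid subgraph of such a graph has at most three
vertices of degree less than three.
\item Can the saving in the exponent be made polynomial in $1/k$, as it is for degenerate
patterns~\cite{AASW26}? Can the algorithm be made deterministic?
\item Can a small triangle cover be found quickly for every abundant pattern? Assuming a
conjecture of Ruzsa, some triangle-free $3$-colorable patterns are not
abundant~\cite{GSW23}. This suggests that the full hypothesis will need more than
triangle covers.
\end{enumerate}

\begin{thebibliography}{AFKLM24}

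\bibitem[AASW26]{AASW26}
A.~Abboud, S.~Akmal, R.~Safier, and N.~Wallheimer.
\newblock Lower bounds for structured OMv, APSP, and triangle detection.
\newblock arXiv:2611.39095, 2026.

\bibitem[AFKLM24]{AFKLM24}
A.~Abboud, N.~Fischer, Z.~Kelley, S.~Lovett, and R.~Meka.
\newblock New graph decompositions and combinatorial Boolean matrix multiplication
algorithms.
\newblock In \emph{Proceedings of the Symposium on Theory of Computing}, 2024.

\bibitem[ASW26a]{ASW26a}
A.~Abboud, R.~Safier, and N.~Wallheimer.
\newblock Triangle detection in $H$-free graphs.
\newblock In \emph{Proceedings of Innovations in Theoretical Computer Science}, 2026.
arXiv:2511.17224.

\bibitem[ASW26b]{ASW26b}
A.~Abboud, R.~Safier, and N.~Wallheimer.
\newblock Equivalent dichotomies for triangle detection in subgraph, induced, and colored
$H$-free graphs.
\newblock arXiv:2602.23196, 2026.

\bibitem[AYZ95]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick.
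\newblock Color-coding.
\newblock \emph{Journal of the ACM}, 42(4):844--856, 1995.

\bibitem[CLW26]{CLW26}
P.~Cui, Y.~Liu, and D.~P. Woodruff.
\newblock Combinatorial Boolean matrix multiplication in
$n^3/2^{\Omega(\sqrt{\log n})}$ time.
\newblock arXiv:2611.06717, 2026.

\bibitem[Dir61]{Dir61}
G.~A. Dirac.
\newblock On rigid circuit graphs.
\newblock \emph{Abhandlungen aus dem Mathematischen Seminar der Universit\"at Hamburg},
25:71--76, 1961.

\bibitem[DV20]{DV20}
M.~Dalirrooyfard and V.~Vassilevska~Williams.
\newblock Conditionally optimal approximation algorithms for the girth of a directed
graph.
\newblock arXiv:2004.11445, 2020.

\bibitem[FS11]{FS11}
J.~Fox and B.~Sudakov.
\newblock Dependent random choice.
\newblock \emph{Random Structures \& Algorithms}, 38:68--99, 2011.

\bibitem[GHIM23]{GHIM23}
A.~Gir\~ao, E.~Hurley, F.~Illingworth, and L.~Michel.
\newblock Abundance: Asymmetric graph removal lemmas and integer solutions to linear
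equations.
\newblock Preprint, 2023.

\bibitem[GSW23]{GSW23}
L.~Gishboliner, A.~Shapira, and Y.~Wigderson.
\newblock An efficient asymmetric removal lemma and its limitations.
\newblock Preprint, 2023.

\bibitem[VW18]{VW18}
V.~Vassilevska~Williams and R.~R. Williams.
\newblock Subcubic equivalences between path, matrix, and triangle problems.
\newblock \emph{Journal of the ACM}, 65(5), 2018.

\end{thebibliography}

\end{document}
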